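\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\begin{document}

\title{Conjugacy of projections at the ends of Popa's interval for $II_1$ subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N\subset M$ be an inclusion of $II_1$ factors of finite index $d>4$, and let $t<1/2$ solve $t(1-t)=1/d$. Popa proved in 1989 that projections of $M$ with the same scalar expectation $\alpha<t$ onto $N$ are conjugate by a unitary of $N$, and asked what happens at $\alpha=t$. We show that projections with expectation $t$ are always approximately conjugate. For separable factors, they are all conjugate precisely when the inclusion is locally trivial. In every other case, hence for every irreducible inclusion, their conjugacy classes cannot be classified by countable structures. For separable factors, conjugacy also fails at index $4$.

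As a consequence of the first result, the universal $C^*$--algebra of $n\geq5$ projections with sum $(n-\sqrt{n^2-4n})/2$ has a unique tracial state, and this state generates the hyperfinite $II_1$ factor.
\medskip

\noindent{\it Subj. Class.}: subfactors, bimodules, descriptive set theory
\end{abstract}

\begin{section}{Introduction}

The trace of a $II_1$ factor classifies its projections up to unitary conjugacy. For an inclusion $N\subset M$, the natural substitute for the trace is the conditional expectation $E:M\to N$, and one may ask to what extent $E(f)$ determines a projection $f\in M$ up to unitaries of $N$.

The first result of this kind is due to Pimsner and Popa \cite{PP}. If the Jones index \cite{Jones} is $d<\infty$, the projections with $E(f)=1/d$ form a single conjugacy class. This is what makes the downward basic construction essentially unique.

Popa \cite{Popa89} then studied arbitrary scalar values $E(f)=\alpha$. For $d\geq4$ a threshold appears, the smaller root $t$ of $t(1-t)=1/d$. The values occurring below $t$ form a sequence increasing to $t$, and each of them determines the projection up to conjugacy. The value $t$ occurs as well, and the situation is symmetric under $\alpha\to1-\alpha$. Conjugacy at the two ends of the interval $[t,1-t]$ is the subject of Problem 5.4.4 of that paper. Recently, C\'aceres \cite{Caceres} has shown that every point of this interval occurs if the inclusion is extremal. He thereby answered most of Popa's problems for such inclusions, and he lists those on conjugacy as open in his Sect.\ 6.

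In this paper we solve the conjugacy problem at the ends of the interval, with no assumption of extremality or hyperfiniteness. We do not consider interior points, to which Problem 5.4.5 of \cite{Popa89} refers.

The answer has two sides. For $d>4$, any two projections with expectation $t$ are {\it approximately} conjugate, and in an ultrapower they are conjugate. For separable factors, on the other hand, they are all conjugate only in the locally trivial case, where there is just one such projection. Otherwise the generic one commutes with no nontrivial element of $N$, every finite dimensional subalgebra of $N$ occurs as a commutant, and the conjugation action is turbulent in the sense of Hjorth \cite{Hjorth}.

Approximate conjugacy does not require $M$ to be a factor. For $M=N\otimes{\mathbb C}^n$ it concerns $n$ projections with scalar sum, studied by Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{KRS}. Below the threshold these families are finite dimensional and rigid, a fact used for self--testing in \cite{MPS}. The interval itself provides the non--closed sets of quantum correlations of \cite{DPP}. We find that rigidity persists at the threshold, although no finite dimensional solution exists there.

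Our approach rests on the conjugate equations for the bimodule ${}_NL^2(M)_M$, that is, on the Temperley--Lieb category contained in the bimodule category of any inclusion. As in \cite{Popa89}, they allow one to pass from a projection with scalar expectation to another one. Below $t$ this procedure terminates, which explains Popa's theorem. At $t$ it does not, but the dimensions of the successive modules decrease geometrically. We show that the direct sum of the even terms is a limit of projections to which Popa's theorem applies, and then cancel the tail of the sum. The failure of exact conjugacy comes from a Baire category argument and a comparison of left and right dimensions of bimodules.
\medskip

Section 2 fixes the notation for modules. Section 3 describes the reflection of a projection and recovers Popa's uniqueness theorem. The results are stated in section 4 and proved in section 5.

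\end{section}

\begin{section}{Preliminaries on modules and relative dimension}

Let $N$ be a $II_1$ factor, $M\supset N$ a von Neumann algebra with a faithful normal tracial state $\tau$, and $E:M\to N$ the trace preserving expectation. We call the inclusion {\it Markov of index $d$} if there are finitely many $m_k\in M$ with
$$x=\sum_k m_kE(m_k^*x),\quad x\in M,\qquad \sum_k m_km_k^*=d.$$
An inclusion of $II_1$ factors with $[M:N]=d$ is of this kind \cite{PP}. So is $N\subset N\otimes{\mathbb C}^n$ with the uniform trace, for $d=n$. If $\omega$ is a free ultrafilter on ${\mathbb N}$, the same $m_k$ show that $N^\omega\subset M^\omega$ is Markov of index $d$. Separability will refer to the predual.

We assume $d\geq4$ throughout, and define $t\leq s$ and $q\leq1$ by
$$t+s=1,\qquad ts=1/d,\qquad q=t/s.$$
Thus $d=2+q+q^{-1}$. We write ${\cal P}_\alpha$ for the set of projections $f\in M$ with $E(f)=\alpha1$. It is complete for $\|\cdot\|_2$, and the unitary group $U(N)$ acts on it by conjugation. Put $a_0=0$ and $a_{n+1}=1/(d(1-a_n))$. For $d>4$, induction gives
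$$a_n=t\,\frac{1-q^n}{1-q^{n+1}}.\eqno(2.1)$$
We shall use the following existence theorem of Popa (\cite{Popa89}, Theorems 5.1 and 5.2): {\it if $M$ is a factor, then ${\cal P}_t$ and all the ${\cal P}_{a_n}$ are nonempty.}

By a {\it module} we mean a right Hilbert module of finite von Neumann dimension, either over $N$, in which case it is called {\it even}, or over $M$, in which case it is called {\it odd}. The space of bounded module maps from $H$ to $K$ is denoted $(H,K)$. We set
$$\dim H=\dim_NH\quad(H\text{ even}),\qquad \dim H=d^{1/2}\dim_{(M,\tau)}H\quad(H\text{ odd}).$$
Even modules are classified by their dimension. The algebra $(H,H)$ carries the tracial state which, on projections, is proportional to the dimension of the range, and $\|\cdot\|_2$ refers to this state.

Let $\sigma={}_NL^2(M)_M$ and $\overline\sigma={}_ML^2(M)_N$. We write $H\sigma$ for $H\otimes_N\sigma$ if $H$ is even and for $H\otimes_M\overline\sigma$ if $H$ is odd. In both cases $\dim H\sigma=d^{1/2}\dim H$. The inclusion $(H,H)\subset(H\sigma,H\sigma)$, $x\to x\otimes1$, is an amplification of $N\subset M$ or of its basic construction $M\subset M_1$.

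The inclusion $L^2(N)\subset L^2(M)$ and the map $1\to d^{-1/2}\sum_km_k\otimes m_k^*$ are isometric bimodule maps into $\sigma\otimes_M\overline\sigma$ and $\overline\sigma\otimes_N\sigma$ respectively. Up to normalization, they solve the conjugate equations \cite{LR}. Tensoring on the left by $1_H$, we get isometries $R_H\in(H,H\sigma\sigma)$ such that
$$(x\otimes1\otimes1)R_H=R_Kx,\quad x\in(H,K),\eqno(2.2)$$
$$(R_H^*\otimes1)R_{H\sigma}=d^{-1/2}1_{H\sigma}.\eqno(2.3)$$
We define
$$E(x):=R_K^*(x\otimes1)R_H\in(H,K),\quad x\in(H\sigma,K\sigma).\eqno(2.4)$$
For $H=K$ this is the trace preserving expectation onto $(H,H)$. For the modules $L^2(N)$ and $L^2(M)$ these assertions are the usual properties of the basis $(m_k)$ and of the first two Jones projections. They pass to finite direct sums and submodules, hence to all modules.

We also need bimodules $\beta$ over $II_1$ factors whose left and right von Neumann dimensions $l(\beta)$, $r(\beta)$ are both finite. We call them {\it bifinite}. They are finite sums of irreducibles. Both dimensions are additive and multiplicative, and $l(\beta)r(\beta)\geq1$ for $\beta\neq0$, this product being a Jones index. Put $\mu(\beta)=r(\beta)/l(\beta)$. If $\beta$, $\gamma$ are irreducible, every irreducible summand $\zeta$ of $\beta\otimes\gamma$ satisfies
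$$\mu(\zeta)=\mu(\beta)\mu(\gamma).\eqno(2.5)$$
Indeed, the intrinsic dimension of \cite{LR} is additive and multiplicative, and it equals $(lr)^{1/2}$ on irreducibles. Hence the summands $\zeta_i$ satisfy
$$\sum_i(l(\zeta_i)r(\zeta_i))^{1/2}=\Big(\sum_il(\zeta_i)\Big)^{1/2}\Big(\sum_ir(\zeta_i)\Big)^{1/2},$$
and $(2.5)$ is the case of equality in the Cauchy--Schwarz inequality.

\end{section}

\begin{section}{The sequence of modules from a projection}

A {\it pair} $X=(H,f)$ consists of a nonzero module $H$ and a projection $f\in(H\sigma,H\sigma)$. Its parity and dimension are those of $H$. We say that $X$ has {\it slope} $\alpha$ if $E(f)=\alpha1_H$. Thus ${\cal P}_\alpha$ is the set of pairs of slope $\alpha$ on $L^2(N)$.

An {\it intertwiner} from $X$ to $X'=(H',f')$ is an $x\in(H,H')$ with $(x\otimes1)f=f'(x\otimes1)$. We write $X\simeq X'$ if there is a unitary intertwiner, and $X\approx X'$ if there are unitaries $u_n\in(H,H')$ with
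$$\|(u_n\otimes1)f(u_n^*\otimes1)-f'\|_2\to0.$$

The next construction is the one behind the towers of projections of \cite{Popa89}, written in the language of modules. It is an analogue of the reflection functors of \cite{BGP} and \cite{KRS}. Let $X=(H,f)$ have slope $\alpha>0$. Let $H^+$ be the range of $f$, let $i\in(H^+,H\sigma)$ be the inclusion, and set
$$v:=\alpha^{-1/2}(i^*\otimes1)R_H\in(H,H^+\sigma).\eqno(3.1)$$
By $(2.4)$, $v$ is an isometry. We define $X^+:=(H^+,1-vv^*)$.
\medskip

\noindent{\bf 3.1 Proposition} {\sl The pair $X^+$ has slope $1-1/(d\alpha)$ and dimension $\alpha d^{1/2}\dim H$, and
$$(v^*\otimes1)R_{H^+}=(d\alpha)^{-1/2}\,i.\eqno(3.2)$$
If $X'$ has the same slope and parity as $X$ and $y$ is an intertwiner from $X^+$ to $X'^+$, then $\hat y:=v'^*(y\otimes1)v$ is an intertwiner from $X$ to $X'$. The map $y\to\hat y$ preserves identities, products and adjoints.}\medskip

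\noindent{\it Proof} The dimension is as stated because $f$ has trace $\alpha$. By $(2.2)$ and $(2.3)$,
$$(v^*\otimes1)R_{H^+}=\alpha^{-1/2}(R_H^*\otimes1)R_{H\sigma}\,i=(d\alpha)^{-1/2}\,i.$$
Hence $E(vv^*)=1/(d\alpha)$, which gives the slope.

An intertwiner $y$ satisfies $(y\otimes1)vv^*=v'v'^*(y\otimes1)$, so $\hat yv^*=v'^*(y\otimes1)$. The last assertion follows. Moreover, by $(3.2)$ and $(2.2)$,
$$(\hat y\otimes1)i=(d\alpha)^{1/2}(v'^*\otimes1)(y\otimes1\otimes1)R_{H^+}=i'y.$$
Using this for both $y$ and $y^*$, we get $(\hat y\otimes1)f=i'yi^*=f'(\hat y\otimes1)$.
\medskip

We recover Popa's uniqueness theorem in the form needed later.
\medskip

\noindent{\bf 3.2 Corollary} {\sl For even $n$, two even pairs of slope $a_n$ with the same dimension are unitarily equivalent. If $M$ is a factor, the selfintertwiners of any pair $(H,f)$ of slope $a_n$, $n\geq0$, contain a subfactor of finite index in $(H,H)$.}\medskip

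\noindent{\it Proof} Reflection takes slope $a_{k+1}$ to slope $a_k$, and a pair of slope $0$ has $f=0$. After $n$ reflections, our two pairs become two even modules of the same dimension, each with the zero projection. A unitary between them gives a unitary intertwiner of the original pairs, by Prop.\ 3.1.

The second assertion is clear for $n=0$. Suppose that a finite index subfactor $P\subset(H^+,H^+)$ consists of selfintertwiners of $X^+$. Then $P\otimes1$ has finite index in $(H^+\sigma,H^+\sigma)$ and commutes with $vv^*$. Hence $v^*(P\otimes1)v$ is a finite index subfactor of $(H,H)$, and it consists of selfintertwiners of $X$.
\medskip

Now let $X_0$ have slope $t$. As $1-1/(dt)=t$, we may define pairs $X_j=(H_j,f_j)$ of slope $t$ for all $j\geq0$ by $X_{j+1}=X_j^+$. They come with isometries $i_j\in(H_{j+1},H_j\sigma)$ and $v_j\in(H_j,H_{j+1}\sigma)$, and
$$f_j=i_ji_j^*,\qquad 1-f_{j+1}=v_jv_j^*,\qquad\dim H_{2j}=q^j\dim H_0.\eqno(3.3)$$
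Thus $H_{j+1}$ sits both in $H_j\sigma$ and in $H_{j+2}\sigma$. The partial isometry joining the two copies has zero expectation, since $(3.1)$, $(3.2)$ and $(3.3)$ give
$$E(i_jv_{j+1}^*)=R_{H_j}^*(i_j\otimes1)(v_{j+1}^*\otimes1)R_{H_{j+2}}=(ts)^{1/2}v_j^*i_{j+1}=0.\eqno(3.4)$$

Two examples will play a role.
\medskip

\noindent a) {\it Locally trivial inclusions.} An inclusion of factors is locally trivial if there is a projection $p\in N'\cap M$, $p\neq0,1$, with $pMp=Np$ and $(1-p)M(1-p)=N(1-p)$. This property is invariant under amplification. The index is $\tau(p)^{-1}+(1-\tau(p))^{-1}$ \cite{Jones}, so we may assume $\tau(p)=t$. Then $p\in{\cal P}_t$.
\medskip

\noindent b) {\it Sums of projections.} If $M=N\otimes{\mathbb C}^n$, an element of ${\cal P}_\alpha$ is an $n$--tuple of projections of $N$ with sum $n\alpha$, and $U(N)$ acts by simultaneous conjugation.

\end{section}

\begin{section}{Statement of the results}

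We state the results for $t$. Those for $1-t$ follow on replacing $f$ by $1-f$.
\medskip

\noindent{\bf 4.1 Theorem} {\sl Let $N\subset M$ be a Markov inclusion of index $d>4$.
\begin{description}
\item{\rm a)} Any two even pairs $X$, $X'$ of slope $t$ with the same dimension satisfy $X\approx X'$. In particular, every $U(N)$--orbit in ${\cal P}_t$ is dense.
\item{\rm b)} For every $\varepsilon>0$ there is an $\eta>0$ with the following property. If $f,g\in M$ are projections with $\|E(f)-t\|_2<\eta$ and $\|E(g)-t\|_2<\eta$, then $\|ufu^*-g\|_2<\varepsilon$ for some $u\in U(N)$.
\item{\rm c)} Any two projections of $M^\omega$ with expectation $t$ onto $N^\omega$ are conjugate by a unitary of $N^\omega$.
\end{description}}\medskip

For $f\in{\cal P}_t$ we write $Q_f:=\{f\}'\cap N$.
\medskip

\noindent{\bf 4.2 Theorem} {\sl Let $N\subset M$ be separable $II_1$ factors with $4<[M:N]<\infty$. If the inclusion is locally trivial, ${\cal P}_t$ is a single point. If it is not, and in particular if it is irreducible, then
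\begin{description}
\item{\rm a)} the projections with $Q_f={\mathbb C}$ form a dense $G_\delta$ subset of ${\cal P}_t$,
\item{\rm b)} the action of $U(N)$ on ${\cal P}_t$ is turbulent, so its orbits are meagre and are not classifiable by countable structures,
\item{\rm c)} every finite dimensional unital $^*$--subalgebra of $N$ equals $Q_f$ for some $f\in{\cal P}_t$.
\end{description}}\medskip

\noindent{\it Remark} Part c) provides explicit invariants. Taking $Q_f={\mathbb C}e+{\mathbb C}(1-e)$ with $0<\tau(e)\leq1/2$, we get continuum many conjugacy classes. Theorem 4.1 c) shows that separability cannot be omitted.
\medskip

At index $4$ the interval reduces to the point $1/2$, and there is no exceptional inclusion.
\medskip

\noindent{\bf 4.3 Theorem} {\sl If $N\subset M$ are separable $II_1$ factors of index $4$, then ${\cal P}_{1/2}$ contains projections which are not conjugate under $U(N)$.}\medskip

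We next specialize Theorem 4.1 to example b). Let ${\cal R}$ denote the hyperfinite $II_1$ factor.
\medskip

\noindent{\bf 4.4 Corollary} {\sl Let $n\geq5$ and $\lambda=(n-\sqrt{n^2-4n})/2$. The universal unital $C^*$--algebra generated by projections $p_1,\dots,p_n$ with $\sum_ip_i=\lambda$ has exactly one tracial state. The von Neumann algebra generated in its GNS representation is ${\cal R}$.}\medskip

\noindent{\it Proof} Here $d=n$ and $\lambda=nt$. By \cite{KRS}, every rational number in $[\lambda,n-\lambda]$ is a sum of $n$ projections in some matrix algebra. Letting these numbers tend to $\lambda$, we obtain a solution in ${\cal R}^\omega$, hence a tracial state.

The GNS von Neumann algebras of any two tracial states embed, preserving the traces, in one $II_1$ factor $N$, for instance their free product with ${\cal R}$. By Theorem 4.1 a) for $N\subset N\otimes{\mathbb C}^n$, the two $n$--tuples are approximately conjugate. They therefore have the same moments, and the two states coincide.

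The unique tracial state is extremal, so it generates a factor. This is not a matrix algebra, as $\lambda$ is irrational. By Theorem 4.1 c), any two of its embeddings into ${\cal R}^\omega$ are unitarily conjugate. Jung \cite{Jung} has shown that a finitely generated tracial von Neumann algebra which embeds in ${\cal R}^\omega$ and has this property is hyperfinite.
\medskip

\noindent{\it Remark} By uniqueness, the trace $\tau$ of Cor.\ 4.4 is invariant under permutations of the generators. Hence
$$\tau(p_i)=t,\qquad\tau(p_ip_j)=t(nt-1)/(n-1),\quad i\neq j.$$
These numbers alone determine it. Suppose that $P_i$, $P'_j$ are projections on a Hilbert space with $[P_i,P_j']=0$, and that the state defined by a unit vector $\psi$ takes the value $t$ on each $P_i$ and $P_i'$ and the value $\tau(p_ip_j)$ on each $P_iP_j'$. Then $P_i\psi=P_i'\psi$, so the state is tracial on the algebra of the $P_i$ \cite{PSSTW}. It vanishes on $(\sum_iP_i-\lambda)^2$, and is therefore given by $\tau$. On the cyclic subspace of $\psi$, the two families are thus the left and right multiplications by the $p_i$ on $L^2({\cal R})$. In the language of \cite{PSZZ}, this is a commuting operator self--test. For $n=5$ the correlation lies at the end of the family considered in \cite{DPP}.

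\end{section}

\begin{section}{Proof of the results}

We shall use freely that projections and unitaries of the ultrapower of a finite von Neumann algebra lift to sequences of projections and unitaries. Until the proof of Theorem 4.3 we assume $d>4$, so that $q<1$.
\medskip

\noindent{\bf 5.1 Lemma} {\sl Let $X$, $X'$, $Y$, $Y'$ be even pairs. If $X\oplus Y\approx X'\oplus Y'$ and $Y\approx Y'$, then $X\approx X'$.}\medskip

\noindent{\it Proof} Let $(L,F)$ be the direct sum of the four pairs. Put $A=(L,L)$ and ${\cal A}=\{F\}'\cap A^\omega$. A projection $e\in A$ commuting with $F$ defines a subpair.

Two such projections $e$, $e'$ define approximately equivalent subpairs if and only if they are equivalent in ${\cal A}$. In one direction, a sequence implementing $\approx$ defines the required partial isometry of ${\cal A}$. Conversely, if $e$ and $e'$ are equivalent in ${\cal A}$, they have the same trace, so the factor $A$ contains a partial isometry $y$ from $e$ to $e'$. Any partial isometry of ${\cal A}$ from $e$ to $e'$ has the form $(yu_n)$ with $u_n$ unitary in $eAe$, and a subsequence of $(yu_n)$ implements $\approx$.

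Equivalence of projections in the finite von Neumann algebra ${\cal A}$ is determined by the centre valued trace. It therefore satisfies cancellation.
\medskip

For an even pair $X=X_0$ of slope $t$, consider
$$\tilde X=(\tilde H,\tilde f):=\bigoplus_{j\geq0}X_{2j}.$$
By $(3.3)$, this is a pair of finite dimension $(1-q)^{-1}\dim H_0$. Let $K_n=H_0\oplus H_2\oplus\dots\oplus H_{2n}\subset\tilde H$.
\medskip

\noindent{\bf 5.2 Proposition} {\sl There are pairs $(K_n,g_n)$ of slope $a_n$ such that $\|g_n-\tilde f\|_2\to0$ in $(\tilde H\sigma,\tilde H\sigma)$.}\medskip

\noindent{\it Proof} For fixed $n$ put
$$b_j=\frac{q^{n-j}-q^{n+1}}{1-q^{n+1}},\qquad-1\leq j\leq n.$$
These numbers increase from $b_{-1}=0$ to $b_n=1$. From $sq=t$ and $(2.1)$ we get
$$t(1-b_j)+sb_{j-1}=\frac{t-sq^{n+1}}{1-q^{n+1}}=a_n,\qquad0\leq j\leq n.\eqno(5.1)$$
For $0\leq j<n$ define
$$w_j:=(1-b_j)^{1/2}\,i_{2j}+b_j^{1/2}\,v_{2j+1}\in(H_{2j+1},K_n\sigma).$$
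The isometries $i_{2j}$ and $v_{2j+1}$ have range projections $f_{2j}$ and $1_{H_{2j+2}\sigma}-f_{2j+2}$, and all these projections are mutually orthogonal. Hence the $w_j$ are isometries with orthogonal ranges, and
$$g_n:=\sum_{j=0}^{n-1}w_jw_j^*$$
is a projection. By $(3.4)$, the off--diagonal entries of $E(g_n)$ vanish. Since $E(f_{2j})=t$ and $E(1-f_{2j})=s$, its diagonal entry on $H_{2j}$ is the left hand side of $(5.1)$. Thus $E(g_n)=a_n$.

For fixed $j$ we have $b_j\to0$ as $n\to\infty$, so $w_jw_j^*\to f_{2j}$ in norm. Moreover $w_jw_j^*$ has the same trace as $f_{2j}$, and these traces are summable in $j$. The tails of the sums defining $g_n$ and $\tilde f$ are therefore uniformly small in $\|\cdot\|_2$, and $g_n\to\tilde f$.
\medskip

\noindent{\bf Proof of Theorem 4.1}
\medskip

a) Apply Prop.\ 5.2 to $X$ and $X'$. By $(3.3)$, $K_n$ and $K_n'$ have the same dimension, and so do their complements in $\tilde H$ and $\tilde H'$. For even $n$, Cor.\ 3.2 gives a unitary intertwiner from $(K_n,g_n)$ to $(K_n',g_n')$. Extend it to a unitary $u_n\in(\tilde H,\tilde H')$. Then
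$$\|(u_n\otimes1)\tilde f(u_n^*\otimes1)-\tilde f'\|_2\leq\|\tilde f-g_n\|_2+\|g_n'-\tilde f'\|_2\to0,$$
so $\tilde X\approx\tilde X'$. The same argument, starting from $X_2$ and $X_2'$, gives $\widetilde{X_2}\approx\widetilde{X_2'}$. Since $\tilde X=X\oplus\widetilde{X_2}$ and $\tilde X'=X'\oplus\widetilde{X_2'}$, Lemma 5.1 gives $X\approx X'$.

b) Otherwise there are $\varepsilon>0$ and sequences of projections $(f^{(n)})$, $(g^{(n)})$ whose expectations tend to $t$ and whose orbits stay at distance at least $\varepsilon$. They define projections of $M^\omega$ with expectation $t$ whose $U(N^\omega)$--orbits are at distance at least $\varepsilon$. This contradicts a) for $N^\omega\subset M^\omega$.

c) Lift the two projections to sequences of projections. By b), the distance between the orbits of their $n$--th terms tends to zero along $\omega$. Unitaries attaining this distance to within $1/n$ define the required unitary of $N^\omega$.
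\medskip

From now on $M$ is a factor. For $f\in{\cal P}_t$ we put ${\cal Q}_f:=\{f\}'\cap N^\omega$. Clearly $Q_f^\omega\subset{\cal Q}_f$.
\medskip

\noindent{\bf 5.3 Proposition} {\sl ${\cal Q}_f$ is a $II_1$ factor. It contains $\prod_\omega P_n$ for some sequence of finite index subfactors $P_n\subset N$.}\medskip

\noindent{\it Proof} Fix $k$. Popa's existence theorem, applied to a corner of trace $1/k$, gives a pair of slope $t$ and dimension $1/k$. The sum of $k$ copies is an element of ${\cal P}_t$ commuting with a unital copy of $M_k({\mathbb C})$ in $N$. By Theorem 4.1 c), ${\cal Q}_f$ too contains a unital copy of $M_k({\mathbb C})$. As $k$ is arbitrary, ${\cal Q}_f$ is of type $II_1$.

Let $p,p'\in{\cal Q}_f$ be nonzero projections of the same trace. Choose a projection $e\in N$ with that trace, and partial isometries $y,y'\in N^\omega$ with initial projections $p$, $p'$ and final projection $e$. Then $yfy^*$ and $y'fy'^*$ are projections of $(eMe)^\omega$ with expectation $te$. By Theorem 4.1 c), some unitary $u\in(eNe)^\omega$ conjugates the first to the second. Hence $y'^*uy$ commutes with $f$ and implements an equivalence of $p$ and $p'$ in ${\cal Q}_f$. If the centre were nontrivial, two complementary central summands would contain nonzero projections of the same trace. So ${\cal Q}_f$ is a factor.

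Since ${\cal P}_{a_n}\neq\emptyset$ and $a_n\to t$, Theorem 4.1 b) provides $h_n\in{\cal P}_{a_n}$ with $\|h_n-f\|_2\to0$. By Cor.\ 3.2, $h_n$ commutes with a finite index subfactor $P_n\subset N$. Then $\prod_\omega P_n$ commutes with $f$.
\medskip

The next result isolates the exceptional case.
\medskip

\noindent{\bf 5.4 Proposition} {\sl If $Q_f^\omega={\cal Q}_f$ for some $f\in{\cal P}_t$, then $N\subset M$ is locally trivial.}\medskip

\noindent{\it Proof} By Prop.\ 5.3, $Q:=Q_f$ is a $II_1$ factor and $\prod_\omega P_n\subset Q^\omega$. Hence there is an $n$ such that $\|E_Q(u)\|_2^2\geq1/2$ for all $u\in U(P_n)$.

We first produce a bifinite bimodule, using Christensen's averaging argument \cite{Christensen}. Let $\text{Tr}$ be the canonical trace of $\langle N,e_Q\rangle$. Let $h$ be the element of minimal $\|\cdot\|_{2,\text{Tr}}$ in the weakly closed convex hull of the projections $ue_Qu^*$, $u\in U(P_n)$. Then $h\geq0$ commutes with $P_n$, $\text{Tr}(h)\leq1$ and $\text{Tr}(he_Q)\geq1/2$. A spectral projection of $h$ gives a nonzero $P_n$--$Q$ subbimodule ${\cal K}\subset L^2(N)$ of finite dimension over $Q$. As $N$ is finitely generated as a right $P_n$--module \cite{PP}, the closed span of $N{\cal K}$ also has finite dimension over $Q$. Taking adjoints, we find an irreducible bifinite $Q$--$N$ subbimodule $\beta_0\subset L^2(N)$.

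Form the sequence $X_j$ of section 3 with $X_0=(L^2(N),f)$. Inductively, $Q$ acts on the left on $H_j$ and commutes with $f_j$, and the isometries $i_j$ and $v_j$ are $Q$--linear. Let $\beta_j\subset H_j$ be an irreducible bifinite subbimodule. The map $R_{H_j}$ takes $\beta_j$ into $\beta_j\sigma\sigma$, and $v_j$ is isometric. By $(3.1)$, $i_j^*$ cannot vanish on $\beta_j\sigma$. Thus some irreducible summand $\beta_{j+1}$ of $\beta_j\sigma$ embeds in $H_{j+1}$. This defines $\beta_j$ for all $j$.

Write $\sigma=\bigoplus_{k=1}^m\sigma_k$, where $\sigma_k=e_kL^2(M)$ and the $e_k$ are minimal projections of $N'\cap M$. Let $l_k$, $r_k$ be the dimensions of $\sigma_k$. We have
$$\sum_kr_k=1,\qquad\sum_kl_k=d,\qquad D_k^2:=l_kr_k=[e_kMe_k:Ne_k]\geq1.$$
Let $\theta$ be the smallest of the ratios $\mu(\sigma_k)/\mu(\sigma_{k'})$. Since $\mu(\overline{\sigma_k})=\mu(\sigma_k)^{-1}$, $(2.5)$ gives $\mu(\beta_{2j})\geq\theta^j\mu(\beta_0)$. On the other hand, $lr\geq1$ and $(3.3)$ give
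$$\mu(\beta_{2j})\leq r(\beta_{2j})^2\leq q^{2j}.$$
Therefore $\theta\leq q^2<1$. Relabel the summands so that $\theta=\mu(\sigma_1)/\mu(\sigma_2)$. Then
$$d\geq(r_1+r_2)(l_1+l_2)=D_1^2+D_2^2+D_1D_2(\theta^{1/2}+\theta^{-1/2})\geq2+q+q^{-1}=d.$$
Equality forces $m=2$ and $D_1=D_2=1$, which is local triviality.
\medskip

\noindent{\bf 5.5 Lemma} {\sl Let $M$ be separable. For all $f$ in a dense $G_\delta$ subset of ${\cal P}_t$, either $Q_f={\mathbb C}$ or $Q_f^\omega={\cal Q}_f$. Moreover, $\{f:Q_f={\mathbb C}\}$ is a $G_\delta$ set.}\medskip

\noindent{\it Proof} For $x\in N$ set $\varphi_x(f)=\|E_{Q_f}(x)\|_2$. We check that $\varphi_x$ is upper semicontinuous. Suppose $f^{(n)}\to f$ and $\varphi_x(f^{(n)})\to c$. The elements $y_n=E_{Q_{f^{(n)}}}(x)$ are bounded in norm, and $\|[y_n,f]\|_2\to0$. A weak cluster point $y$ thus lies in $Q_f$ and satisfies $\|y\|_2\leq c$. Hence
$$c^2=\lim_n\tau(x^*y_n)=\tau(x^*y)\leq\varphi_x(f)\,c,$$
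as required.

We have $|\varphi_x-\varphi_{x'}|\leq\|x-x'\|_2$, so it suffices to consider countably many $x$. The condition $Q_f={\mathbb C}$ says that $\varphi_x(f)=0$ whenever $\tau(x)=0$, and it therefore defines a $G_\delta$ set. Since ${\cal P}_t$ is a Polish space, the points at which all the $\varphi_x$ are continuous form a dense $G_\delta$ set.

Let $f$ be such a point, let $x\in Q_f$, and let $u=(u_n)$ be a unitary of ${\cal Q}_f$. Then $u_n^*fu_n\to f$ along $\omega$, so
$$\lim_\omega\|E_{Q_f}(u_nxu_n^*)\|_2=\lim_\omega\varphi_x(u_n^*fu_n)=\varphi_x(f)=\|x\|_2.$$
This means that $uxu^*\in Q_f^\omega$.

Suppose that $Q_f$ contains a projection of trace $c$ with $0<c<1$. As ${\cal Q}_f$ is a factor, all its projections of trace $c$ then lie in $Q_f^\omega$. A projection $e\in{\cal Q}_f$ with $\tau(e)\leq\min(c,1-c)$ can be written as $p(1-p')$, where $p,p'\in{\cal Q}_f$ are commuting projections of trace $c$. Such projections $e$ generate ${\cal Q}_f$, so $Q_f^\omega={\cal Q}_f$.
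\medskip

A continuous action of a Polish group $G$ on a Polish space is {\it turbulent} if every orbit is dense and meagre and every local orbit is somewhere dense. The local orbit of a point $f$, relative to open neighbourhoods ${\cal U}$ of $f$ and ${\cal V}$ of $1\in G$, consists of the points reached from $f$ by finitely many steps in ${\cal V}$ without leaving ${\cal U}$. Hjorth's theorem \cite{Hjorth} states that the orbits of a turbulent action are not classifiable by countable structures. See \cite{KLP} for earlier applications to operator algebras. Local orbits will be handled by the following lemma.
\medskip

\noindent{\bf 5.6 Lemma} {\sl Given $f\in{\cal P}_t$ and $\varepsilon>0$, there is an $\eta>0$ such that every $u\in U(N)$ with $\|[u,f]\|_2<\eta$ is joined to $1$ by a continuous path in $\{z\in U(N):\|[z,f]\|_2<\varepsilon\}$.}\medskip

\noindent{\it Proof} Otherwise there are unitaries $u_n$ admitting no such path, with $\|[u_n,f]\|_2\to0$. The unitary $(u_n)\in{\cal Q}_f$ equals $\exp(ih)$ for some selfadjoint $h\in{\cal Q}_f$. Lift $h$ to a bounded selfadjoint sequence $(h_n)$. Write $u_n=\exp(ih_n)\exp(ik_n)$ with $k_n$ selfadjoint and $\|k_n\|\leq\pi$. Then $\|[h_n,f]\|_2$ and $\|k_n\|_2$ tend to zero along $\omega$.

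Follow first $\exp(i\xi h_n)$ and then $\exp(ih_n)\exp(i\xi k_n)$, $0\leq\xi\leq1$. Along this path, the commutator with $f$ has $2$--norm at most $\|[h_n,f]\|_2+2\|k_n\|_2$. This is less than $\varepsilon$ for some $n$, a contradiction.
\medskip

\noindent{\bf Proof of Theorem 4.2}
\medskip

If the inclusion is locally trivial, the projection $p$ of example a) is fixed by $U(N)$. Its orbit is dense by Theorem 4.1, so ${\cal P}_t=\{p\}$. Assume now that the inclusion is not locally trivial.

a) This follows from Lemma 5.5 and Prop.\ 5.4.

b) Orbits are dense by Theorem 4.1. Suppose that an orbit is not meagre. By a), it contains an $f$ with $Q_f={\mathbb C}$, whose stabilizer is the circle ${\mathbb T}$. Effros's theorem \cite{Effros} states that a nonmeagre orbit of a Polish group action is canonically homeomorphic to the quotient by the stabilizer. Thus, for unitaries, $\|[u_n,f]\|_2\to0$ implies that the distance from $u_n$ to ${\mathbb T}$ tends to zero. Hence ${\cal Q}_f={\mathbb C}$, contradicting Prop.\ 5.3.

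Finally, let ${\cal U}$ contain the ball of radius $\varepsilon$ about $f$, and take $\eta$ from Lemma 5.6. Subdividing the paths, we see that for any ${\cal V}$ the local orbit contains all the conjugates of $f$ in the open ball of radius $\eta$ about $f$. These are dense in that ball.

c) Let $D=\bigoplus_kM_{n_k}({\mathbb C})\subset N$, and let $e_k$ be a minimal projection of the $k$--th summand. As a $D$--$N$ bimodule,
$$L^2(N)=\bigoplus_k{\mathbb C}^{n_k}\otimes e_kL^2(N).$$
By a) and b) for $e_kNe_k\subset e_kMe_k$, there are infinitely many inequivalent pairs of slope $t$ on $e_kL^2(N)$ with only scalar selfintertwiners. Choose such pairs $Y_k$, mutually inequivalent. A nonzero intertwiner between two of them would be a multiple of a unitary, so there is none. The pair $\bigoplus_k{\mathbb C}^{n_k}\otimes Y_k$ therefore defines an $f\in{\cal P}_t$ with $Q_f=D$.
\medskip

\noindent{\bf Proof of Theorem 4.3}
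\medskip

Here $t=s=1/2$ and $q=1$. Suppose that ${\cal P}_{1/2}$, which is nonempty, is a single orbit. Pick $f\in{\cal P}_{1/2}$ and let $X_0=(L^2(N),f)$. By $(3.3)$, $X_2$ is an even pair of slope $1/2$ and dimension $1$. Hence there is a unitary intertwiner $z$ from $X_0$ to $X_2$. By $(3.3)$ and $(3.4)$, the element $w=i_0v_1^*(z\otimes1)$ of $M$ satisfies
$$ww^*=f,\qquad w^*w=1-f,\qquad E(w)=0.$$
So $w$ generates a unital copy $B$ of $M_2({\mathbb C})$ on which $E$ coincides with $\tau$. Every minimal projection $p$ of $B$ then lies in ${\cal P}_{1/2}$, and we may write $p=u_pfu_p^*$ with $u_p\in U(N)$.

Let $p\neq p'$ be minimal projections of $B$, and put $y=u_{p'}u_p^*\in N$. Then $(1-p')yp=0$, and therefore
$$0=\tau\big(yp(1-p')\big)=\tau(y)\,\tau\big(p(1-p')\big).$$
The last factor is positive, so $\tau(y)=0$. The $u_p$ thus form an uncountable orthonormal family in $L^2(N)$, contradicting separability.

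\end{section}

\end{document}
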